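\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\ol}{\overline}

\begin{document}

\title[The connected perimeter model in all scaling regimes]{The sharp interface limit of a phase-field model for connected perimeters in all scaling regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

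\begin{abstract}
We determine the $\Gamma$-limit of the planar Modica--Mortola energy with the geodesic connectedness penalty of \cite{DNWW} for every scaling of the threshold $1-\eps^s$ and of the penalty weight $\eps^{-\kappa}$. On Lipschitz domains the limit is given by a formula valid for all sets of finite perimeter. For overlapping cut-off functions it is the relaxed connected perimeter precisely when $0<s<1/2$ and $0<\kappa<2+4s$. On the boundary of this range we find an optimal network problem, a prize-collecting Steiner problem, and an additional surface tension proportional to the cube root of the area.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study a phase-field energy on a planar domain $\Omega$ in which the Modica--Mortola functional is supplemented by a penalty on disconnectedness. The penalty is a double integral of a weighted geodesic distance, and it comes with two exponents: it acts on the region where the phase field exceeds $1-2\eps^s$, and it is multiplied by $\eps^{-\kappa}$. Our aim is to identify the sharp interface limit for every choice of $s>0$ and $\kappa\in\R$.

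Geodesic distances were used to enforce connectedness in \cite{BLS}, and the double integral was introduced in \cite{DLW}. The model considered here is due to Dondl, Novaga, Wirth and Wojtowytsch \cite{DNWW}; for applications see \cite{DW,Coulomb}. The main theorem of \cite{DNWW} (Theorem 2.6 of the arXiv version, to which we refer throughout) states that for $0<s<1/2$ and $\kappa>0$ the $\Gamma$-limit is the relaxation of the perimeter $P$ among smooth connected sets compactly contained in $\Omega$. Dayrens, Masnou, Novaga and Pozzetta \cite{DMNP} showed that the corresponding relaxation in the whole plane is the perimeter plus twice a Steiner length, provided that the topological and the essential boundary of the set differ by an $\H^1$-null set. We know of no result on this model for other exponents.

We compute the limit on Lipschitz domains, for all exponents and all sets $E$ of finite perimeter. For $0<s<1/2$ it is as follows.
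\[
\begin{array}{c|l}
\kappa<0 & P(E)\\[3pt]
\kappa=0 & P(E)+\inf_K\big\{2\H^1(K)+\int_E\int_E d_{E,K}(x,y)\d x\d y\big\}\\[3pt]
0<\kappa<2+4s & P(E)+2\,St_\Omega(E)\\[3pt]
\kappa=2+4s & \big(1+\sigma\,(18|E|)^{1/3}\big)\big(P(E)+2\,St_\Omega(E)\big)\\[3pt]
\kappa>2+4s & +\infty\quad\text{unless }|E|=0
\end{array}
\]
Here $d_{E,K}$ is the distance for which travel through $E$ and along $K$ is free, $St_\Omega$ is a Steiner length, and $\sigma>0$ is given by a cell problem. For $s=1/2$, parts of $E$ may in addition be exempted from the penalty at the price $12\sqrt2$ per unit area. For $s>1/2$ the limit is $P(E)$. The restriction $\kappa<2+4s$ does not appear in \cite{DNWW}. It is needed when the two cut-off functions of the model overlap, as the piecewise affine ones do (Remark \ref{remark source}).

Section \ref{section sharp} introduces the limiting quantities and proves four lemmas about sets of finite perimeter. Section \ref{section phase} describes the energy, its three scaling parameters and the cell problem. The main theorem is stated and proved in Section \ref{section main}. Section \ref{section ext} treats arbitrary bounded open sets and the fixed threshold used in computations. A blow-up lemma for the critical scaling is proved in the appendix.

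\section{Limits of the Connectedness Penalty}

\subsection{The sharp interface model}\label{section sharp}

Unless stated otherwise, $\Omega\subset\R^2$ is a bounded connected open set with Lipschitz boundary. For measurable $E\subset\Omega$ we write $P(E)$ for the perimeter in $\R^2$, $\partial^*E$ for the reduced boundary, $E^0$ for the set of points where $E$ has density zero, and $\spt E$ for the support of the measure $\chi_E\d x$. Convergence of sets is meant in $L^1$. A \emph{smooth set} is a bounded open set with $C^\infty$-boundary. \emph{Curves} are Lipschitz and are identified with their images. The open $t$-neighbourhood of $S$ is $N_t(S)$, and $0\cdot\infty=0$. The relaxed connected perimeter of \cite{DNWW} is
\[
\ol{P_{C,\Omega}}(E)=\inf\Big\{\liminf_{n\to\infty}P(E_n)\ \Big|\ E_n\to E,\ E_n\Subset\Omega\text{ smooth and connected}\Big\}.
\]
For a Borel function $g\ge0$ and $X\subset\R^2$ let
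\[
d^g_X(x,y)=\inf\Big\{\int_\gamma g\d\H^1\ \Big|\ \gamma\subset X\text{ is a curve from $x$ to $y$}\Big\}.
\]
If $g\le1$ and $X$ is $\Omega$, $\ol\Omega$ or $\R^2$, this is a pseudo-distance bounded by $C|x-y|$, and hence Lipschitz continuous.

\begin{definition}
For measurable $E\subset\Omega$ and Borel $K\subset\ol\Omega$, let $d_{E,K}=d^g_{\ol\Omega}$ with $g=\chi_{E^0\setminus K}$. We say that $K$ \emph{connects} $E$ if $d_{E,K}=0$ almost everywhere on $E\times E$, or equivalently everywhere on $\spt E\times\spt E$. We set
\[
St_\Omega(E)=\inf\{\H^1(K\cap E^0)\mid K\text{ connects }E\}.
\]
\end{definition}

Distances of this kind are familiar from optimal network problems \cite{BB}. For a finite measure $m$ put $\Theta(m,x)=\limsup_{r\to0}m(\ol{B_r(x)})/(2r)$. We use the following standard facts.
\begin{itemize}
\item[(F1)] If $P(E)<\infty$, then $\H^1$-almost every point is a point of density $0$ or $1$, or lies in $\partial^*E$, where $E$ blows up to a half-plane \cite[Theorems 3.59, 3.61]{AFP}.
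\item[(F2)] $\int_B\Theta(m,x)\d\H^1\le m(B)$ for every Borel set $B$ \cite[Theorem 2.56]{AFP}.
\item[(F3)] If $S$ is a compact subset of a finite union of curves, then $|N_r(S)|/(2r)\to\H^1(S)$ as $r\to0$ \cite[Theorem 2.106]{AFP}.
\item[(F4)] Let $S$ be a curve or a reduced boundary, with tangent lines $L_x$. For $\H^1$-almost every $x\in S$ and every $\tau>0$ we have $m(B_r(x)\setminus N_{\tau r}(L_x))=o(r)$. (Decompose $m$ with respect to $\H^1|_S$, and apply (F2) to the singular part and \cite[Theorem 2.83]{AFP} to the other.)
\item[(F5)] By the area formula, $\H^1$-almost every point of a curve $\gamma$ is $\gamma(t_0)$ for an interior parameter $t_0$ with $\gamma'(t_0)\ne0$. Take this point as the origin and $\gamma'(t_0)$ as the $x_1$-direction, and let $\gamma_n\to\gamma$ uniformly. For every $\tau>0$, all small $r$ and all $n\geq n(r)$, the curve $\gamma_n$ then contains a simple arc in $[-r,r]\times(-\tau r,\tau r)$ which joins the two vertical sides and meets them only at its end points.
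\end{itemize}

The first lemma is a Poincar\'e inequality near long curves.

\begin{lemma}\label{lemma poincare}
Let $z:\R^2\to[0,1]$ be Lipschitz, $p\in\R^2$, $t>0$ and $k\in\{1,2\}$. Let $Z$ be the set of points which can be joined to $p$ by a curve $\gamma$ with $\H^1(\gamma\cap\{z>0\})<t$. Then, for every measurable $V$ and with a universal constant $C$,
\begin{equation}\label{eq poincare}
\int_{Z\cap V}z^k\d x\le Ct^k\int_{N_{5t}(V)}|\nabla z|^k\d x+Ct^2 .
\end{equation}
In particular, if $U$ is smooth, $\Sigma$ is a connected finite union of curves, and $U_0$ is the union of the components of $U$ whose closures meet $\Sigma$, then
\begin{equation}\label{eq components}
|(U\setminus U_0)\cap N_t(\Sigma)|\le Ct\,(P(U)+t).
\end{equation}
\end{lemma}

\begin{proof}
Tile the plane by squares $Q$ of side $t$, and let $5Q$ be the concentric square of side $5t$. The squares with $p\in5Q$ contribute at most $Ct^2$. If any other square meets $Z$, then a curve as in the statement runs inside $5Q$ from $Q$ to $\partial(5Q)$, and the projection of this piece onto one of the axes has length at least $2t$. Hence the segments across $5Q$ which are orthogonal to this axis and contain a zero of $z$ fill a set $S$ of area at least $5t^2$. Integration along these segments gives $\int_Sz^k\le(5t)^k\int_{5Q}|\nabla z|^k$. Together with the usual Poincar\'e inequality on $5Q$, this yields $\int_{5Q}z^k\le Ct^k\int_{5Q}|\nabla z|^k$. Summing over the squares which meet $Z\cap V$ proves \eqref{eq poincare}.

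For \eqref{eq components}, take $k=1$ and $p\in\Sigma$, and let $z$ run through mollifications of $\chi_{U\setminus U_0}$. These vanish on $\Sigma$, so that $Z\supset N_t(\Sigma)$.
\end{proof}

\begin{lemma}\label{lemma short}
Let $U\Subset\Omega$ be smooth and let $\gamma\subset\ol\Omega$ be a curve. There is a curve $\tilde\gamma\subset\gamma\cup\ol U$ with the same end points and of length at most $\H^1(\gamma\setminus\ol U)+P(U)$.
\end{lemma}

\begin{proof}
Two points in the closure of a component $U_i$ can be joined in $\ol{U_i}$ by a curve of length at most $\operatorname{diam}U_i+P(U_i)/2\le P(U_i)$. Indeed, follow the segment between them, and whenever it meets a component of $\partial U_i$, follow the shorter arc of that component to its last intersection with the segment. We may assume that $\gamma$ is injective. Going along $\gamma$, replace the part between the first and the last visit to each $\ol{U_i}$ by such a curve.
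\end{proof}

The next lemma is a semicontinuity statement of Go\l\k ab type. We prove it by the blow-up method \cite{FM}, which is used for Go\l\k ab's theorem in \cite{Gia}.

\begin{lemma}\label{lemma lsc}
Let $E_n\Subset\Omega$ be smooth sets of bounded perimeter with $E_n\to E$ and $\H^1|_{\partial E_n}\stackrel*\rightharpoonup m$. Put $\theta=\Theta(m,\cdot)$ and $g=(1-\theta/2)_+\,\chi_{E^0}$. Then
\begin{equation}\label{eq theta}
\lim_{n\to\infty}P(E_n)\ge P(E)+\int_{E^0}\theta\d\H^1,
\end{equation}
and for all curves $\gamma_n$ converging uniformly to a curve $\gamma$,
\begin{equation}\label{eq golab}
\liminf_{n\to\infty}\H^1(\gamma_n\setminus\ol{E_n})\ge\int_\gamma g\d\H^1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $m\ge|D\chi_E|$ and $|D\chi_E|(E^0)=0$, so \eqref{eq theta} follows from (F2). For \eqref{eq golab} we may assume that the lower limit is a finite limit, and that the restrictions $\nu_n$ of $\H^1$ to $\gamma_n\setminus\ol{E_n}$ converge weakly-$*$ to $\nu$.

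Fix a point of $\gamma\cap E^0$ as in (F5), and let $R=[-r,r]\times[-2\tau r,2\tau r]$. For large $n$, every vertical segment across $R$ meets $\gamma_n$ at a point with $|x_2|<\tau r$. For almost every such segment, one of three things happens: this point lies outside $\ol{E_n}$, or the segment meets $\partial E_n$ at least twice, or one of its two end pieces of length $\tau r$ lies in $\ol{E_n}$. Therefore
\[
2r\le\nu_n(R)+\tfrac12\H^1(\partial E_n\cap R)+\frac{|E_n\cap R|}{\tau r}.
\]
Letting $n\to\infty$, then $r\to0$ and then $\tau\to0$, we get $1\le\Theta(\nu,\cdot)+\theta/2$ at this point. Now apply (F2) to $\nu$.
\end{proof}

For the converse direction we use one-sided smoothing, as in \cite{CTZ}.

\begin{lemma}\label{lemma approx}
Let $\Omega$ be any open set and let $E\Subset\Omega$ have finite perimeter. Let $\Sigma\subset\Omega$ be a finite union of curves, $S\subset\Sigma$ compact, and $t>0$. There is a smooth set $E'\Subset\Omega$ with $S\subset E'$ and
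\[
|E\Delta E'|<t,\qquad \H^1\big(\Sigma\setminus(E^0\cup E')\big)<t,\qquad P(E')<P(E)+2\H^1(S\cap E^0)+t .
\]
If $A\subset E$ has finite perimeter, the sets associated with $A$ and $E$ can be chosen so that $A'\subset E'$.
\end{lemma}

\begin{proof}
Let $\varrho_i$ be radial mollifiers, and put $E_i=\{\chi_E*\varrho_i>\vartheta\}$ and $A_i=\{\chi_A*\varrho_i>\vartheta\}\subset E_i$. By Sard's theorem, the co-area formula, Fatou's lemma and lower semicontinuity, we can choose $\vartheta\in(0,1/2)$ and a subsequence such that these sets are smooth and converge to $E$ and $A$ together with their perimeters. By (F1), $\H^1$-almost every point outside $E^0$ belongs to $E_i$ for large $i$. Hence $\H^1(\Sigma\setminus(E^0\cup E_i))\to0$ and $\limsup_i\H^1(S\setminus E_i)\le\H^1(S\cap E^0)$.

By (F3) and the co-area formula, $\liminf_{r\to0}P(N_r(S\setminus E_i))\le2\H^1(S\setminus E_i)$. So for large $i$ and suitable small $r$, the open set $E_i\cup N_r(S\setminus E_i)$ has all the required properties except smoothness. The same holds for $A_i\cup N_{r'}(S\setminus A_i)$, which is contained in the former set if $r'$ is small. Finally apply the smoothing of the first paragraph to these two open sets. It preserves the inclusion, and the smoothed sets eventually contain any given compact subset of the original ones.
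\end{proof}

\subsection{The phase-field model}\label{section phase}

Let $W(u)=u^2(1-u)^2$, $c_0=\int_0^1\sqrt{2W}=\sqrt2/6$ and
\[
\F_\eps(u)=\frac1{c_0}\int_\Omega\frac\eps2|\nabla u|^2+\frac{W(u)}\eps\d x,\qquad G(u)=\frac1{c_0}\int_0^u\sqrt{2W}=3u^2-2u^3\quad(0\le u\le1).
\]
Fix Lipschitz cut-off functions $\beta,F:\R\to[0,1]$, with $\beta$ non-decreasing and $F$ non-increasing, such that
\begin{equation}\label{eq cutoffs}
(\beta,F)=(0,1)\text{ on }(-\infty,0],\qquad(\beta,F)=(1,0)\text{ on }[1,\infty),\qquad\beta F>0\text{ on }(0,1).
\end{equation}
The simplest example is $\beta(v)=1-F(v)=v$ on $[0,1]$. Given positive numbers $a_\eps\to0$ and $\eta_\eps$, we associate with $u$ the rescaled field
\[
v=\frac{u-1+2a_\eps}{a_\eps}.
\]
Thus $v=0,1,2$ correspond to $u=1-2a_\eps,\ 1-a_\eps,\ 1$. For $u\in W^{1,2}_0(\Omega)$ define
\[
\C_\eps(u)=\int_\Omega\int_\Omega\beta(v(x))\,\beta(v(y))\,d^{F(v)}_\Omega(x,y)\d x\d y,\qquad\E_\eps(u)=\F_\eps(u)+\eta_\eps\,\C_\eps(u),
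\]
and let $\E_\eps=+\infty$ elsewhere in $L^1(\Omega)$. We use the quasi-continuous representative of $u$, which is defined $\H^1$-almost everywhere, and extend $u$ by zero. The energy of \cite{DNWW} is the case $a_\eps=\eps^s$, $\eta_\eps=\eps^{-\kappa}$.

Put
\[
\lambda_\eps=\frac{a_\eps^2}{c_0\eps},\qquad\ell_\eps=\frac{\eps a_\eps^2}{c_0},\qquad\mu_\eps=\eta_\eps\ell_\eps^2 .
\]
In terms of $v$, the integrand of $\F_\eps$ is $\frac{\ell_\eps}2|\nabla v|^2+\lambda_\eps u^2(2-v)^2$. So it costs about $4\lambda_\eps$ per unit area to hide a part of the phase $\{u\approx1\}$ from the penalty. A layer of width $h$ in which $v$ passes from $0$ to $1$ costs about $\ell_\eps/h+\eta_\eps h^2$ per unit length, which is at best of order $\mu_\eps^{1/3}$. We assume that
\begin{equation}\label{eq limits}
\lambda_\eps\to\lambda,\qquad\eta_\eps\to\eta,\qquad\mu_\eps\to\mu\qquad\text{in }[0,\infty],
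\end{equation}
which is always true along a subsequence. Note that $\eta<\infty$ implies $\mu=0$.

The exact cost of the layer is given by a cell problem. A \emph{profile} of period $L>0$ is a Lipschitz function $w:\R^2\to[0,1]$ which is $L$-periodic in $x_1$, equals $1$ for $x_2\le0$, and vanishes for large $x_2$. Let $\Phi_w$ be the $d^{F(w)}_{\R^2}$-distance from $\{x_2\le0\}$, and set
\[
\sigma=\inf_{L,\,w}\ \frac1L\int_{(0,L)\times\R}\frac12|\nabla w|^2+2\beta(w)\,\Phi_w\d x<\infty.
\]
Replacing $w$ by $w(\cdot/h)$ with $h=\ell b^{-1/3}$ shows that for all $\ell,b>0$
\begin{equation}\label{eq scaling}
\inf_{L,\,w}\ \frac1L\int_{(0,L)\times\R}\frac\ell2|\nabla w|^2+\frac{2b}{\ell^2}\beta(w)\,\Phi_w\d x=\sigma b^{1/3}.
\end{equation}

\begin{lemma}\label{lemma sigma}
The constant $\sigma$ is positive.
\end{lemma}

\begin{proof}
Let $w$ be a profile. Areas and integrals in this proof are taken over one period. Put $D=\int|\nabla w|^2$ and $B=\int\beta(w)\Phi_w$. Apply \eqref{eq poincare} to $z=\min\{1,(3-4w)_+\}$ with $p=0$, $t=1$, $k=2$ and $V=(0,NL)\times\R$, divide by $N$, and let $N\to\infty$. This gives $|\{w\le\frac12,\ \Phi_w<F(\frac34)\}|\le CD$. Since also $|\{w>\frac14,\ \Phi_w\ge F(\frac34)\}|\le CB$, the set $M=\{\frac14<w<\frac12\}$ has area at most $C(D+B)$. Hence $L/4\le\int_M|\nabla w|\le\frac12(|M|+D)\le C(D+B)$, where $C$ depends only on $\beta$ and $F$.
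\end{proof}

The following lower bound is proved in the appendix.

\begin{lemma}\label{lemma layer}
Let $\ell_n\to0$, $p_n\to p_0$ and $b,\delta>0$, and let $A$ be a bounded set of finite perimeter. Let $w_n,z_n:\R^2\to[0,1]$ be Lipschitz functions with $z_n\to\chi_A$ in $L^1$, $\sup_n\int|\nabla z_n|<\infty$, and
\[
w_n=0\text{ on }\{z_n\le\delta\},\qquad w_n=1\text{ on }\{z_n\ge1-\delta\}.
\]
Let $K$ be a countable union of curves $\gamma_j$, each of which is a uniform limit of curves $\gamma_{j,n}$ that lie in $\{w_n=1\}$ for large $n$. Then, with $\Phi_n=d^{F(w_n)}_{\R^2}(\cdot,p_n)$,
\[
\liminf_{n\to\infty}\int_{\R^2}\frac{\ell_n}2|\nabla w_n|^2+\frac{2b}{\ell_n^2}\beta(w_n)\Phi_n\d x\ge\sigma b^{1/3}\big(P(A)+2\H^1(K\cap A^0)\big).
\]
\end{lemma}

\subsection{The sharp interface limit}\label{section main}

\begin{theorem}\label{theorem main}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, and assume \eqref{eq cutoffs} and \eqref{eq limits}. Then
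\[
\Big[\Gamma(L^1)\text{-}\lim_{\eps\to0}\E_\eps\Big](u)=\begin{cases}\E_0(E)&\text{if }u=\chi_E\text{ with }P(E)<\infty,\\+\infty&\text{otherwise,}\end{cases}
\]
where $\E_0$ is given as follows.
\begin{enumerate}
\item If $\eta<\infty$, then
\[
\E_0(E)=P(E)+\inf_{K,\,v}\Big\{2\H^1(K)+\lambda\int_E(2-v)^2\d x+\eta\int_E\int_E\beta(v(x))\beta(v(y))\,d_{E,K}(x,y)\d x\d y\Big\},
\]
with the infimum over Borel sets $K\subset\ol\Omega$ and measurable $v:E\to[0,2]$.
\item If $\eta=\infty$, then
\[
\E_0(E)=P(E)+\inf_{A,\,K}\Big\{2\H^1(K\cap E^0)+4\lambda|E\setminus A|+\sigma\,(\mu|A|)^{1/3}\big(P(A)+2\H^1(K\cap A^0)\big)\Big\},
\]
with the infimum over measurable $A\subset E$ and Borel sets $K\subset\ol\Omega$ which connect $A$.
\end{enumerate}
\end{theorem}

If $\lambda=\infty$, then $v=2$ and $A=E$ are forced. If $\lambda=0$ or $\eta=0$, then $\E_0=P$. If $\mu=\infty$, then $|A|=0$ is forced and $\E_0(E)=P(E)+4\lambda|E|$. For $a_\eps=\eps^s$ and $\eta_\eps=\eps^{-\kappa}$ we have $\lambda_\eps=3\sqrt2\,\eps^{2s-1}$ and $\mu_\eps=18\,\eps^{2+4s-\kappa}$, which gives the list in the introduction.

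\begin{proof}[Proof of the $\limsup$-inequality]
{\bf Preliminaries.} Fix a competitor $(K,v)$ or $(A,K)$ of finite cost. The $\Gamma$-upper limit is lower semicontinuous. It therefore suffices to construct, for small $t>0$, a sequence whose limit and whose energy approach $\chi_E$ and at most the given cost as $t\to0$. Constants $C$ do not depend on $t$.

The flow of a smooth vector field which points strictly inwards along $\partial\Omega$ gives diffeomorphisms that map $\ol\Omega$ into $\Omega$ and are arbitrarily $C^1$-close to the identity. They change lengths, areas and perimeters by factors close to $1$, and preserve points of density zero. So we may assume that $E$ and $K$ lie in the closure of a Lipschitz domain $\Omega'\Subset\Omega$, and that $d_{E,K}$ and $d_{A,K}$ are computed with curves in $\ol{\Omega'}$.

Choose a non-increasing, piecewise $C^1$ function $Q:[0,\infty)\to[0,1]$ with compact support such that $Q=1$ on $[0,1]$ and $c_0^{-1}\int_0^\infty\frac12Q'^2+W(Q)<1+t$. For a smooth or polygonal set $E'\Subset\Omega$ put $q_\eps=Q(\dist(\cdot,E')/\eps)$. As in \cite{Modica}, the co-area formula gives $\limsup\F_\eps(q_\eps)\le(1+t)P(E')$. The same bound holds for the energy of $(1-2a_\eps)q_\eps$ outside $E'$.

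{\bf Step 1.} Let $\eta<\infty$. Choose a finite $t$-net $\{y_i\}$ in $\ol{\Omega'}$ and curves $\gamma_{ij}\subset\ol{\Omega'}$ from $y_i$ to $y_j$ with $\H^1(\gamma_{ij}\cap E^0\setminus K)<d_{E,K}(y_i,y_j)+t$. Let $\Sigma$ be their union, and let $S\subset\Sigma\cap K$ be compact with $\H^1(\Sigma\cap K\setminus S)<t$. The set $E'$ from Lemma \ref{lemma approx} satisfies
\[
P(E')<P(E)+2\H^1(K)+t,\qquad\H^1(\gamma_{ij}\setminus E')<d_{E,K}(y_i,y_j)+3t .
\]
Take $\omega\in C_c^\infty(E'\setminus\Sigma;[0,2])$ with $\|\omega-(2-v)\chi_E\|_{L^1}<3t$, and with $\omega=0$ if $\lambda=\infty$. Put $u_\eps=q_\eps-a_\eps\omega$. The rescaled field $v_\eps$ equals $2-\omega$ on $E'$, and outside $E'$ it is positive only on a set of area $O(\eps)$. Since $F(v_\eps)=0$ on $\Sigma\cap E'$, we have $d_\Omega^{F(v_\eps)}\le d_{E,K}+Ct$ on $E\times E$. Therefore
\[
\limsup_{\eps\to0}\E_\eps(u_\eps)\le(1+t)P(E')+\lambda\int\omega^2+\eta\int_E\int_E\beta(2-\omega(x))\beta(2-\omega(y))\,d_{E,K}(x,y)\d x\d y+Ct .
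\]
Letting $t\to0$ settles this case.

{\bf Step 2.} Let $\eta=\infty$. We first replace $A\subset E$ by regular sets $U\subset E'$ with $U$ connected. If $|A|=0$, take $U=\emptyset$, and take $E'$ from Lemma \ref{lemma approx} with $\Sigma=\emptyset$.

Suppose that $|A|>0$. By Lemma \ref{lemma sigma} we have $\mu<\infty$, and $P(A)+\H^1(K\cap A^0)<\infty$ if $\mu>0$. Since $K$ connects $A$, we can join the points of a finite net in $\spt A$ and obtain a connected finite union of curves $\Sigma\subset\ol{\Omega'}$ with
\begin{equation}\label{eq Sigma}
\spt A\subset N_t(\Sigma),\qquad\H^1(\Sigma\cap A^0\setminus K)<t .
\end{equation}
Apply Lemma \ref{lemma approx} with $S=\Sigma$, to $E$ alone if $\mu=0$ and to the pair $A\subset E$ if $\mu>0$. Let $U$ be the component containing $\Sigma$, of $E'$ in the first case and of $A'$ in the second. By \eqref{eq components}, $|A\setminus U|\le Ct$.

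Now shrink $U$ slightly to a connected polygonal domain of almost the same area and perimeter. If $\lambda=\infty$, so that $A=E$, replace $E'$ by $U$. Since $E^0\subset A^0$, we have in all cases
\begin{equation}\label{eq geometry}
|E\Delta E'|\le Ct,\qquad P(E')\le P(E)+2\H^1(K\cap E^0)+Ct,\qquad|E'\setminus U|\le|E\setminus A|+Ct .
\end{equation}
Moreover $P(U)\le C$, and if $\mu>0$, then $|U|\le|A|+t$ and $P(U)\le P(A)+2\H^1(K\cap A^0)+Ct$.

{\bf Step 3.} We attach a layer to $U$. Put $b=\mu|U|+t$ and $h=\ell_\eps b^{-1/3}$. Let $w$ be a profile whose cell energy is less than $\sigma+t$ and which vanishes for $x_2\ge H$. On each edge of $U$ erect the outward rectangle of height $Hh$, and place on it a copy of $w(\cdot/h)$, extended by zero. At each vertex $p$ place the cap $\min\{1,(3-|x-p|/(Hh))_+\}$. Let $w_\eps$ be the maximum of all these functions and of $\chi_{\ol U}$. It is Lipschitz, because the lateral sides of the rectangles lie in the interior of the discs on which the caps equal $1$.

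Let $\Phi_\eps$ be the $d_\Omega^{F(w_\eps)}$-distance from $\ol U$. It vanishes on these discs and is at most $3Hh$ on the supports of the caps. On each rectangle, $\Phi_\eps\le h\,\Phi_w(\cdot/h)$. To see this, project a curve competing for $\Phi_w$ onto $\{0\le x_2\le H\}$, which does not increase its cost, rescale it, and follow it until it hits the edge or a lateral side. At almost every point, $w_\eps$ and its gradient agree with those of one of the pieces. Summing over the pieces gives
\begin{equation}\label{eq layer upper}
\int\frac{\ell_\eps}2|\nabla w_\eps|^2+\frac{2b}{\ell_\eps^2}\beta(w_\eps)\Phi_\eps\d x\le(\sigma+t)\,b^{1/3}P(U)+O(\ell_\eps).
\end{equation}
If $U=\emptyset$, we take $w_\eps=0$. Now define
\begin{equation}\label{eq recovery}
u_\eps=(1-2a_\eps)q_\eps+a_\eps(w_\eps+\zeta_\eps),\qquad\zeta_\eps=\min\{1,\dist(\cdot,\R^2\setminus U)/\eps\}.
\end{equation}
Then $u_\eps\to\chi_{E'}$. As $\ell_\eps=o(\eps)$, the function $w_\eps$ is supported in $N_\eps(E')$, where $q_\eps=1$. So the three gradients are non-zero on disjoint sets, and $\beta(v_\eps)=\beta(w_\eps)$ and $F(v_\eps)=F(w_\eps)$ everywhere. The gradient of $a_\eps\zeta_\eps$ contributes $O(a_\eps^2)$ to the energy, and the potential on $N_\eps(E')$ contributes at most $4\lambda_\eps|E'\setminus U|+O(a_\eps^2)$.

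Since $U$ is connected, $d_\Omega^{F(w_\eps)}(x,y)\le\Phi_\eps(x)+\Phi_\eps(y)$. Hence
\[
\eta_\eps\C_\eps(u_\eps)\le\frac{2\mu_\eps}{\ell_\eps^2}\int\beta(w_\eps)\d x\int\beta(w_\eps)\Phi_\eps\d x\le\frac{2b}{\ell_\eps^2}\int\beta(w_\eps)\Phi_\eps\d x
\]
for small $\eps$. Together with \eqref{eq layer upper}, this yields
\[
\limsup_{\eps\to0}\E_\eps(u_\eps)\le(1+t)P(E')+4\lambda|E'\setminus U|+(\sigma+t)(\mu|U|+t)^{1/3}P(U).
\]
We conclude by the estimates of Step 2, letting $t\to0$.
\end{proof}

\begin{proof}[Proof of the $\liminf$-inequality]
{\bf Preliminaries.} Let $\eps_n\to0$ and $u_n\to u$ in $L^1$, and suppose that $\E_{\eps_n}(u_n)$ has a finite limit. We write $a_n,\ell_n,\dots$ for $a_{\eps_n},\ell_{\eps_n},\dots$ and pass to subsequences freely. By \cite{Modica}, $u=\chi_E$ with $P(E)<\infty$.

Truncation to $[0,1]$ does not increase the energy. A function in $W_0^{1,2}(\Omega;[0,1])$ is a limit of functions in $C_c^\infty(\Omega;[0,1])$, in $W^{1,2}$ and $\H^1$-almost everywhere. Along such a sequence the cost of each fixed curve converges, so $\C_\eps$ is upper semicontinuous by Fatou's lemma. We may therefore assume that $u_n\in C_c^\infty(\Omega;[0,1])$. Let $v_n$ be the rescaled field, $\bar v_n=\max\{v_n,0\}$ and $\hat v_n=\min\{\bar v_n,1\}$.

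Put $\delta_n=2a_n+\|u_n-\chi_E\|_{L^1}^{1/2}$. On $\{u_n<1-\delta_n\}$ we bound the integrand of $\F_{\eps_n}$ from below by $|\nabla G(u_n)|$. As in \cite{DNWW}, the co-area formula then provides a regular value in $(\delta_n,1-\delta_n)$ whose super-level set $E_n$ satisfies
\begin{equation}\label{eq split}
\F_{\eps_n}(u_n)\ge P(E_n)+V_n+\frac{\ell_n}2\int|\nabla\hat v_n|^2\d x-o(1),
\end{equation}
where
\[
V_n=\lambda_n(1-\delta_n)^2\int_{E\cap\{u_n\ge1-\delta_n\}}(2-\bar v_n)^2\d x .
\]
By the choice of $\delta_n$, we have $E_n\to E$, $|E\cap\{u_n<1-\delta_n\}|\to0$, and $F(v_n)=1$ outside $E_n$. If $\lambda<\infty$, then $V_n=\lambda\int_E(2-\bar v_n)^2+o(1)$. If $\lambda=\infty$, then $\bar v_n\to2$ in $L^2(E)$. Let $\theta$ and $g$ be associated with $E_n$ as in Lemma \ref{lemma lsc}.

{\bf Step 1.} Let $\eta<\infty$. Apply Lemma \ref{lemma short} with $U=E_n$ to almost optimal curves between two points $x,y\in\Omega$. The new curves have bounded length, so a subsequence converges uniformly, and \eqref{eq golab} gives $\liminf_nd_\Omega^{F(v_n)}(x,y)\ge d^g_{\ol\Omega}(x,y)$. By dominated convergence,
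\[
\eta_n\C_{\eps_n}(u_n)\ge\eta\int_E\int_E\beta(\bar v_n(x))\beta(\bar v_n(y))\,d^g_{\ol\Omega}(x,y)\d x\d y-o(1).
\]
For $0<\tau<1$ let $K_\tau=\{x\in\ol\Omega\cap E^0\mid\theta(x)>2\tau\}$. Then $g=\int_0^1\chi_{E^0\setminus K_\tau}\d\tau$ on $\ol\Omega$, and so
\[
\int_0^1d_{E,K_\tau}\d\tau\le d^g_{\ol\Omega},\qquad\int_0^12\H^1(K_\tau)\d\tau\le\int_{E^0}\theta\d\H^1 .
\]
By \eqref{eq theta} and \eqref{eq split}, $\E_{\eps_n}(u_n)+o(1)$ is at least $P(E)$ plus the average over $\tau$ of the costs of the competitors $(K_\tau,\bar v_n)$, or of $(K_\tau,2)$ if $\lambda=\infty$. It is therefore at least $\E_0(E)$.

{\bf Step 2.} From now on $\eta=\infty$. In this step we construct $A$ and $K$. Let $\rho$ be the weak-$*$ limit of $\beta(v_n)$ in $L^\infty$. It vanishes outside $E$, and we put $A=\{\rho>0\}$. On $E\setminus A$ we have $\beta(v_n)\to0$ in $L^1$, and hence $\bar v_n\to0$ in measure. Thus
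\begin{equation}\label{eq prize}
\liminf_{n\to\infty}V_n\ge4\lambda|E\setminus A|.
\end{equation}
If $|A|=0$ we are done, with $K=\emptyset$. Otherwise the energy bound provides points $p_n\in\Omega$, converging to some $p_0$, such that
\begin{equation}\label{eq base}
\int_\Omega\beta(v_n)\phi_n\d x\le\frac C{\eta_n},\qquad\phi_n=d_\Omega^{F(v_n)}(\cdot,p_n).
\end{equation}
Let $B_n=\{\phi_n\le\eta_n^{-7/8}\}$. Then $\int_{\Omega\setminus B_n}\beta(v_n)\to0$, so every point of $\spt A$ is a limit of points of $B_n$. Fix a dense sequence $y_j$ in $\spt A$ and points $y_{j,n}\in B_n$ with $y_{j,n}\to y_j$.

Suppose that $U_n\subset E_n$ are smooth sets of bounded perimeter such that $F(v_n)\ge c>0$ outside $U_n$. By Lemma \ref{lemma short} there are curves $\gamma_{j,n}$ of bounded length from $p_n$ to $y_{j,n}$ with
\begin{equation}\label{eq curves}
\H^1(\gamma_{j,n}\setminus\ol{U_n})\le C\eta_n^{-7/8}.
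\end{equation}
Along a diagonal subsequence they converge uniformly to curves $\gamma_j\subset\ol\Omega$ from $p_0$ to $y_j$. The set $K=\bigcup_j\gamma_j$ connects $A$, because $d_{A,K}$ is continuous and $d_{A,K}(p_0,y_j)=0$. By \eqref{eq golab} and \eqref{eq curves}, $\theta\ge2$ holds $\H^1$-almost everywhere on $K\cap E^0$. So \eqref{eq theta} gives
\begin{equation}\label{eq steiner}
\lim_{n\to\infty}P(E_n)\ge P(E)+2\H^1(K\cap E^0).
\end{equation}
If $\mu=0$, we take $U_n=E_n$, and the claim follows from \eqref{eq split}, \eqref{eq prize} and \eqref{eq steiner}.

{\bf Step 3.} Now let $\mu>0$. We show that $\mu<\infty$ and that $\rho$ is the characteristic function of a set of finite perimeter. Take levels $0<\alpha_0<\alpha<\alpha'<1$, and let $\psi$ be the distance from $p_n$ in $\R^2$ with the weight $\chi_{\{v_n<\alpha'\}}$. It is $1$-Lipschitz, and $\psi\le\phi_n/F(\alpha')$ on $\Omega$. By \eqref{eq split}, $\int|\nabla\hat v_n|^2\le C/\ell_n$. Applying \eqref{eq poincare} with $k=2$ to $z=\min\{1,(\alpha'-\hat v_n)_+/(\alpha'-\alpha)\}$, we find
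\begin{equation}\label{eq weak}
|\{v_n\le\alpha,\ \psi<t\}|\le C\,\frac{t^2}{\ell_n}\qquad\text{for all }t>0,
\end{equation}
where $C$ depends on the levels only through a lower bound for $\alpha'-\alpha$. By \eqref{eq base}, the set $\{v_n>\alpha_0,\ \psi\ge t\}$ has area at most $C/(\eta_nt)$. We choose $t=(\ell_n/\eta_n)^{1/3}$ and use the Cauchy--Schwarz inequality to obtain
\begin{equation}\label{eq interpolation}
|\{\alpha_0<v_n<\alpha\}|\le C\ell_n\mu_n^{-2/3},\qquad\int_{\{\alpha_0<v_n<\alpha\}}|\nabla v_n|\d x\le C\mu_n^{-1/3}.
\end{equation}
By the second estimate, the truncations of $v_n$ to $[\frac13,\frac23]$ converge in $L^1$ along a subsequence. By the first, which holds for all levels, $\hat v_n$ and $\beta(v_n)$ then converge in $L^1$ to one and the same characteristic function. This must be $\rho=\chi_A$, and $P(A)\le C\lim_n\mu_n^{-1/3}$. Since $|A|>0$, it follows that $\mu<\infty$.

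{\bf Step 4.} It remains to treat $0<\mu<\infty$, where $\eta_n$ is comparable to $\ell_n^{-2}$. We modify $v_n$ at small cost so that it equals $1$ along the connecting curves. Fix $0<\delta<1/16$; constants may now depend on $\delta$. By \eqref{eq interpolation} there are regular values $\alpha_n\in(1-2\delta,1-\delta)$ such that the sets $U_n=\{v_n>\alpha_n\}$ have bounded perimeter. Construct $\gamma_{j,n}$ and $K$ from these sets as in Step 2. Let $\psi_n$ be the function $\psi$ for $\alpha'=\alpha_n$. Then $\psi_n\le C\phi_n$ on $\Omega$, and $\psi_n\le C\ell_n^{7/4}$ on $\gamma_{j,n}$ by \eqref{eq curves}. Put
\[
\xi_n(r)=\min\bigg\{1,\frac{\log_+(\ell_n^{5/4}/r)}{\log\ell_n^{-1/4}}\bigg\},\qquad\tilde v_n=\max\{\hat v_n,(1-3\delta)\,\xi_n(\psi_n)\},\qquad Z_n=\{\tilde v_n>\hat v_n\}.
\]
Thus $\xi_n=1$ on $[0,\ell_n^{3/2}]$, and $Z_n\subset\{v_n\le1-3\delta,\ \psi_n<\ell_n^{5/4}\}$. By \eqref{eq weak}, $|Z_n|\le C\ell_n^{3/2}$. Again by \eqref{eq weak}, the integral of $\psi_n^{-2}$ over $Z_n\cap\{r<\psi_n\le2r\}$ is at most $C/\ell_n$ for every $r$. There are $O(|\log\ell_n|)$ dyadic scales between $\ell_n^{3/2}$ and $\ell_n^{5/4}$, and $|\xi_n'(r)|\le4/(r|\log\ell_n|)$. Hence
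\begin{equation}\label{eq log}
\ell_n\int_{Z_n}|\nabla\tilde v_n|^2\d x\le\frac C{|\log\ell_n|}\to0,\qquad\int_{Z_n}|\nabla\tilde v_n|\d x\le C\ell_n^{1/4}\to0 .
\end{equation}

Let $T:[0,1]\to[0,1]$ be the continuous function which is $0$ on $[0,3\delta]$, the identity on $[\sqrt\delta,1-\sqrt\delta]$, $1$ on $[1-3\delta,1]$, and affine on the two remaining intervals. Then
\[
T'\le\Lambda,\quad\beta\circ T\le\Lambda\beta,\quad F\circ T\le\Lambda F,\qquad\text{where}\quad\Lambda^{-1}=\min\{1-3\sqrt\delta,\ \beta(1-\sqrt\delta),\ F(\sqrt\delta)\},
\]
and $\Lambda\to1$ as $\delta\to0$. Define $w_n=T(\tilde v_n)$ and $\Phi_n=d_{\R^2}^{F(w_n)}(\cdot,p_n)$. We have $w_n=1$ on $\ol{U_n}$ and on $\{\psi_n\le\ell_n^{3/2}\}$, and the latter set contains $\gamma_{j,n}$ for large $n$. Furthermore,
\begin{equation}\label{eq Phi}
\Phi_n\le\psi_n,\qquad\Phi_n\le\Lambda\phi_n\text{ on }\Omega,\qquad\Phi_n=0\text{ on }\{\psi_n<\ell_n^{3/2}\}.
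\end{equation}
The first two statements follow by comparing the weights. The third holds because an almost optimal curve for $\psi_n$ from a point of this set to $p_n$ stays in the set.

{\bf Step 5.} We compare the energies and conclude. Let $M_n=\Omega\cap\{\psi_n\ge\ell_n^{3/2}\}$. By \eqref{eq Phi},
\[
\int\beta(w_n)\Phi_n\d x\le\ell_n^{5/4}|Z_n|+\Lambda^2\int_{M_n}\beta(v_n)\phi_n\d x,\qquad\ell_n^{5/4}|Z_n|=o(\ell_n^2).
\]
For $x\in M_n$ and $y\in B_n$ we have $\phi_n(x)\ge c\,\ell_n^{3/2}$ and $\phi_n(y)\le C\ell_n^{7/4}$. So the two sets are disjoint for large $n$, and $d_\Omega^{F(v_n)}(x,y)\ge(1-C\ell_n^{1/4})\phi_n(x)$. Restrict the double integral to $(M_n\times B_n)\cup(B_n\times M_n)$ and use that $\int_{B_n}\beta(v_n)\to|A|$. With $b=\mu|A|$, this gives
\[
\eta_n\C_{\eps_n}(u_n)\ge\frac{2b-o(1)}{\ell_n^2}\int_{M_n}\beta(v_n)\phi_n\d x .
\]
Together with \eqref{eq log}, we arrive at
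\[
\int\frac{\ell_n}2|\nabla w_n|^2+\frac{2b}{\ell_n^2}\beta(w_n)\Phi_n\d x\le\Lambda^2\Big(\frac{\ell_n}2\int|\nabla\hat v_n|^2\d x+\eta_n\C_{\eps_n}(u_n)\Big)+o(1).
\]
Let $z_n$ be the truncation of $\tilde v_n$ to $[\delta,1-\delta]$, mapped affinely onto $[0,1]$. By Step 3 and \eqref{eq log}, the hypotheses of Lemma \ref{lemma layer} hold. Combining that lemma with \eqref{eq split}, \eqref{eq prize} and \eqref{eq steiner}, we get
\begin{align*}
\lim_{n\to\infty}\E_{\eps_n}(u_n)&\ge P(E)+2\H^1(K\cap E^0)+4\lambda|E\setminus A|+\Lambda^{-2}\sigma b^{1/3}\big(P(A)+2\H^1(K\cap A^0)\big)\\
&\ge\Lambda^{-2}\E_0(E).
\end{align*}
Letting $\delta\to0$ completes the proof.
\end{proof}

\subsection{Extensions and further observations}\label{section ext}

In the regime which produces the connected perimeter, no regularity of $\Omega$ is needed and the shape of the cut-offs plays no role. The lower bound below follows the idea of \cite{DNWW} of adding thin tubes along almost optimal curves.

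\begin{theorem}\label{theorem open}
Let $\Omega\subset\R^2$ be any non-empty bounded open set. Let $\beta,F:\R\to[0,1]$ be continuous functions, possibly depending on $\eps$, which satisfy the first two conditions in \eqref{eq cutoffs}. If $\lambda=\eta=\infty$ and $\mu=0$, then the conclusion of Theorem \ref{theorem main} holds with $\E_0=\ol{P_{C,\Omega}}$.
\end{theorem}

\begin{proof}
Let $E'\Subset\Omega$ be smooth and connected. Use \eqref{eq recovery} with $U=E'$ and $w_\eps=(1-t\dist(\cdot,E')/\ell_\eps)_+$. The layer contributes $\frac t2P(E')+o(1)$ to $\F_\eps$, and $\eta_\eps\C_\eps(u_\eps)\le C\mu_\eps/t^2\to0$. Letting $t\to0$ and then relaxing gives the upper bound.

For the lower bound let $u_n\to\chi_E$ have values in $[0,1]$ and bounded energy. We may assume that $|E|>0$. Since $\lambda=\infty$, we have $\beta(v_n)\to\chi_E$ in $L^1$. Fix $t>0$, choose $p_n$ and $B_n$ as in \eqref{eq base}, and join $p_n$ to finitely many points of $B_n$ which approach a fixed $t$-net of $\spt E$. This gives connected finite unions of curves $\Sigma_n\subset\Omega$ with
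\[
\spt E\subset N_{2t}(\Sigma_n),\qquad\H^1(\Sigma_n\cap\{u_n\le1-2a_n\})\to0 .
\]
Only now do we replace $u_n$ by a function in $C_c^\infty(\Omega;[0,1])$. We can do so while preserving the last property and changing $\F_{\eps_n}(u_n)$ by $o(1)$. The sets $E_n$ in \eqref{eq split} then satisfy $\H^1(\Sigma_n\setminus E_n)\to0$. Apply Lemma \ref{lemma approx} to $E_n$ with $S=\Sigma=\Sigma_n$ and error $1/n$, and let $U_n$ be the component which contains $\Sigma_n$. Then $P(U_n)\le\F_{\eps_n}(u_n)+o(1)$, and $|U_n\Delta E|\le Ct+o(1)$ by \eqref{eq components}. A diagonal argument with $t\to0$ finishes the proof.
\end{proof}

\begin{corollary}\label{corollary}
On a bounded Lipschitz domain, $\ol{P_{C,\Omega}}(E)=P(E)+2\,St_\Omega(E)$ for every set $E$ of finite perimeter. The functional $\E_0$ of Theorem \ref{theorem main} coincides with $\ol{P_{C,\Omega}}$ if and only if $\lambda=\eta=\infty$ and $\mu=0$.
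\end{corollary}

\begin{proof}
The formula and the sufficiency follow by comparing Theorems \ref{theorem main} and \ref{theorem open}. Let $E$ consist of two discs of small radius $r$ with fixed centres, so that $St_\Omega(E)\ge c>0$. If $\lambda<\infty$ or $\eta<\infty$, then $\E_0(E)\le P(E)+O(r^2)$. If $\lambda=\eta=\infty$ and $\mu>0$, then $\E_0(E)>P(E)+2\,St_\Omega(E)$ by Lemma \ref{lemma sigma}.
\end{proof}

The formula in Corollary \ref{corollary} is the counterpart of that in \cite{DMNP} for a bounded domain, and it requires no hypothesis on $\partial E$.

\begin{remark}\label{remark source}
Cut-offs satisfying \eqref{eq cutoffs} are admissible in \cite{DNWW}. For them, the main theorem there fails when $\kappa\ge2+4s$. Its proof uses that $\C_\eps$ vanishes on the usual recovery sequence. This is correct if $\beta F\equiv0$, and our result does not affect that case. Under \eqref{eq cutoffs}, however, the points with $0<v<1$ have positive weight and lie at positive distance from the bulk. By \eqref{eq interpolation}, no other recovery sequence avoids this cost. Theorem \ref{theorem open} shows that the statement of \cite{DNWW} holds for all admissible cut-offs when $\kappa<2+4s$.
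\end{remark}

The computations in \cite[Section 3]{DNWW} use a fixed threshold $1-\alpha$ and cut-offs which do not overlap. In this case the connections become cheaper.

\begin{theorem}
Let $\Omega$ be a bounded Lipschitz domain and $0<\alpha<1$. Let $\beta_*,F_*:\R\to[0,\infty)$ be continuous and monotone, with $\{\beta_*>0\}=(1-\alpha,\infty)$ and $\{F_*>0\}=(-\infty,1-\alpha)$. Define $\C_\eps$ with $\beta_*(u)$ and $F_*(u)$ in place of $\beta(v)$ and $F(v)$. If $\eta_\eps\to\infty$, at any rate, then the conclusion of Theorem \ref{theorem main} holds with
\[
\E_0(E)=P(E)+2\,G(1-\alpha)\,St_\Omega(E).
\]
\end{theorem}

\begin{proof}
We may assume that $|E|>0$. For the lower bound, truncate and smooth $u_n$ as before, and fix $0<h<1-\alpha$. Use the co-area formula on $\{u_n<h\}$, and lower semicontinuity for $G(\max\{u_n,h\})$. This gives smooth super-level sets $E_n\to E$, at levels below $h$, with
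\[
\F_{\eps_n}(u_n)\ge G(h)P(E_n)+(1-G(h))P(E)-o(1).
\]
We have $F_*(u_n)\ge F_*(h)>0$ outside $E_n$, and $\beta_*(u_n)\to\beta_*(1)\chi_E$. So the argument leading to \eqref{eq steiner} applies with $A=E$ and $U_n=E_n$. Now let $h\to1-\alpha$.

For the upper bound, let $K$ connect $E$, move both into a compact subset of $\Omega$ as before, and choose $\Sigma$ as in \eqref{eq Sigma} with $A=E$. Take $E'$ from Lemma \ref{lemma approx} with $S=\emptyset$, and discard the components whose closures miss $\Sigma$. By \eqref{eq components}, this removes an area of at most $Ct$. The compact set $S'=\Sigma\setminus E'$ satisfies $\H^1(S')\le\H^1(K\cap E^0)+2t$.

Choose a non-increasing, piecewise $C^1$ function $Q_*$ with compact support, $Q_*(0)=1-\alpha$ and $c_0^{-1}\int_0^\infty\frac12Q_*'^2+W(Q_*)<G(1-\alpha)+t$. Put $u_\eps=\max\{q_\eps,Q_*(\dist(\cdot,S')/\eps)\}$. The weight $F_*(u_\eps)$ vanishes on the connected set $\ol{E'}\cup\Sigma$, and on a shortest segment from any point of $\{u_\eps>1-\alpha\}$ to $\ol{E'}$. Hence $\C_\eps(u_\eps)=0$. By (F3),
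\[
\limsup_{\eps\to0}\F_\eps(u_\eps)\le(1+t)P(E')+2\big(G(1-\alpha)+t\big)\H^1(S'),
\]
and we let $t\to0$.
\end{proof}

For the value $\alpha=0.35$ used in \cite{DNWW} we have $G(1-\alpha)\approx0.72$. This is consistent with the experiment on two distant discs reported there, in which the connection costs $0.87$ instead of $1.14$, a ratio of $0.76$.

\begin{remark}
Two questions are left open. We do not know whether $\sigma$ can be computed from profiles which depend on $x_2$ alone. Also, on open sets which are not Lipschitz we have identified the limit only in the regime of Theorem \ref{theorem open}.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lemma layer}}

\begin{proof}[Proof of Lemma \ref{lemma layer}]
Let $e_n$ be the measure whose density is the integrand in the statement. We may assume that the lower limit is a finite limit, and that $e_n\stackrel*\rightharpoonup e$ and $|\nabla z_n|\d x\stackrel*\rightharpoonup m$. The sets $\partial^*A$ and $A^0$ are disjoint. By (F2) it therefore suffices to show that, $\H^1$-almost everywhere,
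\begin{equation}\label{eq densities}
\Theta(e,\cdot)\ge\sigma b^{1/3}\ \text{ on }\partial^*A,\qquad\Theta(e,\cdot)\ge2\sigma b^{1/3}\ \text{ on }\gamma_j\cap A^0 .
\end{equation}
Fix a point other than $p_0$ in one of these sets at which (F4) holds for $m$, and at which (F5) holds in the second case. Take it as the origin, with the tangent as the $x_1$-axis. In the first case we arrange that $A$ blows up to $\{x_2<0\}$. Fix $0<\tau<1/4$. Below, $r$ is small depending on $\tau$, and $n$ is large depending on $r$.

{\bf Step 1.} We find a horizontal segment on which $w_n$ vanishes and $\Phi_n$ is large. Let $R=[-2r,2r]\times[\tau^2r,2r]$. Call a horizontal or vertical segment across $R$ \emph{good} if $w_n=0$ on it. For almost every segment $I$ which is not good,
\[
\delta<\sup_Iz_n\le\frac1r\int_Iz_n\d\H^1+\int_I|\nabla z_n|\d\H^1 .
\]
As $n\to\infty$, the measure of the set of such segments is thus at most $2\delta^{-1}(|A\cap R|/r+m(R))+o(1)$. Since $|A\cap R|=o(r^2)$ and $m(R)=o(r)$, it is eventually less than $\tau^2r$.

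In particular there is a good horizontal segment at some height $h\in(\tau r,2\tau r)$. Let $I_0=[-r,r]\times\{h\}$. A curve from a point of $I_0$ to $p_n$ has to leave $R$. Before doing so, it meets all horizontal or all vertical segments in a family of width at least $h-\tau^2r$. On the good ones $F(w_n)=1$. Therefore
\begin{equation}\label{eq far}
\Phi_n\ge h-2\tau^2r\qquad\text{on }I_0 .
\end{equation}

{\bf Step 2.} There is a simple arc $\omega\subset\{w_n=1\}$ in $[-r,r]\times(-\tau^2r,\tau^2r)$ which joins the two vertical sides and meets them only at its end points. At a point of $\gamma_j$ this is (F5). At a point of $\partial^*A$, the argument of Step 1 applied to $1-z_n$ on $[-2r,2r]\times[-\tau^2r,-\tau^2r/2]$ provides a horizontal segment with this property.

{\bf Step 3.} We build a profile. The arc $\omega$ divides the strip $\{|x_1|\le r\}$ into an upper and a lower part. Let $D^+$ be the open region between $\omega$ and $I_0$. Define a Lipschitz function $w^+$ on the strip by setting it equal to $1$ below $\omega$, to $w_n$ on $\ol{D^+}$, and to $0$ above $I_0$. Put
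\[
S=\{\pm r\}\times(-\infty,h],\qquad\zeta=(1-\dist(\cdot,S)/\ell_n)_+,\qquad w^*=\max\{w^+,\zeta\}.
\]
On the lines $x_1=\pm r$ we have $w^*=\zeta$. So $w^*$ extends periodically and is, up to a vertical translation, a profile of period $2r$. Its distance function $\Phi^*$ vanishes on $S$, on $\omega$ and below $\omega$.

We claim that
\[
\Phi^*\le\frac{1+\tau}{1-2\tau}\,\Phi_n\qquad\text{on }D^+.
\]
Follow a curve from $x\in D^+$ to $p_n$ until it first leaves $D^+$. If it leaves through $\omega$ or $S$, its cost is at least $\Phi^*(x)$, because $w^*\ge w_n$ on $D^+$. If it leaves through $I_0$, its cost is at least $h-2\tau^2r$ by \eqref{eq far}, whereas moving straight down shows that $\Phi^*(x)\le h+\tau^2r$. Since $h>\tau r$, the claim follows.

{\bf Step 4.} The part of the strip where $\zeta>w^+$ has area at most $C\ell_n(\tau r+\ell_n)$, and there $|\nabla w^*|\le1/\ell_n$ and $\Phi^*\le\ell_n$. Elsewhere the energy density of $w^*$ vanishes outside $D^+$, and on $D^+$ it is controlled by Step 3. So \eqref{eq scaling} gives
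\[
2r\,\sigma b^{1/3}\le\frac{1+\tau}{1-2\tau}\,e_n(D^+)+C(\tau r+\ell_n),
\]
where $C$ depends only on $b$. At a point of $\gamma_j\cap A^0$, the same estimate holds by symmetry for a region $D^-$ below the same arc $\omega$, and $D^-$ is disjoint from $D^+$. Both regions lie in $\ol{B_{(1+2\tau)r}}$. Letting $n\to\infty$, then $r\to0$ and finally $\tau\to0$, we obtain \eqref{eq densities}.
\end{proof}

\end{document}
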